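# The order of vanishing of the cross-section curvature determines the buckling scaling of axially compressed cylindrical shells: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical shell theory predicts that a circular cylindrical shell of thickness $h$ buckles under an axial load of order $h$, whereas measured loads behave like $h^{3/2}$. Working in three-dimensional hyperelasticity, Harutyunyan and Rodrigues proved that the buckling load $\lambda(h)$ is of order $h$ for every convex cross-section of positive curvature, and that $C_1h^{8/5}\le\lambda(h)\le C_2h^{3/2}$ when the curvature has finitely many quadratic zeros. We give a short proof of their theorem that treats both cases at once. The only result it quotes from elasticity theory is Korn's inequality on a square. The proof also closes the gap in the second case, where we obtain $\lambda(h)\sim h^{3/2}$. More generally, zeros of order $\beta$ give $\lambda(h)\sim h^{(2\beta+2)/(\beta+2)}$.

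**Contents.** 1. Introduction. 2. Buckling of slender structures. 3. Problem setting and main results. 4. Proof of the main results.

## 1. Introduction

A thin cylindrical shell compressed along its axis first shortens uniformly. At a critical load the uniform state loses stability and the wall bends. For a circular shell of unit radius and thickness $h$, the classical value of the critical stress is

$$
\frac{Eh}{\sqrt{3(1-\nu^2)}}, \tag{1.1}
$$

where $E$ is Young's modulus and $\nu$ is Poisson's ratio. Experiments give much smaller values, of order $h^{3/2}$, and the discrepancy is usually attributed to imperfections; see [5] for an account. This makes it natural to ask how the load depends on the cross-section. Within two-dimensional shell theory, non-circular cylinders were studied by Hutchinson [11] and by Tovstik and Smirnov [15], among others.

A rigorous three-dimensional approach, based on the second variation of the energy, was introduced by Grabovsky and Truskinovsky [7]. Grabovsky and Harutyunyan extended it, derived (1.1) from it [4], and showed that a small twist in the load lowers the scaling to $h^{5/4}$ [5]. Harutyunyan and Rodrigues [9] then considered two families of convex cross-sections:

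- (i) curves with positive curvature;
- (ii) curves whose curvature is positive apart from finitely many quadratic zeros.

Our purpose is to give a simpler proof of their main theorem, [9, Theorem 3.1]. The argument also yields the sharp exponent for the second family, for which we know of no earlier proof.

| Curvature of the cross-section | Result of [9] | This paper |
|---|---|---|
| Positive | $\lambda(h)\sim h$ | $\lambda(h)\sim h$ |
| Quadratic zeros | $C_1h^{8/5}\le\lambda(h)\le C_2h^{3/2}$ | $\lambda(h)\sim h^{3/2}$ |
| Zeros of order $\beta$ | Ansatz for the upper bound, $\beta\ge2$ | $\lambda(h)\sim h^{(2\beta+2)/(\beta+2)}$, all $\beta>0$ |

*Table 1. Scaling of the buckling load under axial compression.*

The proof in [9] uses the general buckling theorem of [5], whose hypothesis requires a lower bound on the Korn constant of the shell. It also uses the Korn inequality of [6], the Korn interpolation inequality of [8], and an optimization carried out for each Fourier mode. Two observations let us dispense with all of these.

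First, the gradient $F_\lambda$ of the compressed state is a constant matrix. After the substitution $\psi=F_\lambda\phi$, the second variation involves only the strain $e(\psi)$ and the axial derivative $\psi_{,z}$, with no remainder. The Korn constant of the full gradient therefore plays no role.

Second, one Poisson equation on the mid-surface produces a smooth substitute $w$ for the normal displacement, with Hessian of size at most $C\|e(\phi)\|/h$. Testing the tangential strains against this Hessian bounds $\int k\,w_{,z}^2$, where $k$ is the curvature. What remains is an elementary inequality in one variable.

Several ingredients are borrowed. The construction of the trivial branch and formula (4.2) follow [5, 9]. The reflection, the estimate in Step 1 of Section 4.2 (see also [6]), the separate treatment of a neighborhood of the zeros of $k$, and the Ansatz are taken from [9]. Step 2 combines three devices from plate theory: Reissner's weighted thickness averages [14], rigidity on cells of size $h$ [3, 12], and the Helmholtz decomposition of the shear [1]. The identity in Step 3 is a weak form of the compatibility equation of Donnell's shell theory [2], with $w$ in the place of an Airy stress function.

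Section 2 defines the buckling load, and Section 3 states the results. In Section 4.1 we compute the second variation. Sections 4.2 and 4.3 prove matching lower and upper bounds in a Korn-like inequality, and Section 4.4 deduces the main theorem.

## 2. Buckling of slender structures

### 2.1. The energy

The stored energy of a deformation $y$ of a body $\Omega_h\subset\mathbb R^3$ is $\mathcal E(y)=\int_{\Omega_h}W(\nabla y)\,dx$. We write $A:B=\operatorname{Tr}(AB^T)$ and $e(\phi)=\frac12(\nabla\phi+\nabla\phi^T)$. The density $W$ is fixed, is of class $C^3$ near the identity $I$, and has the following properties, all of which are assumed in [9].

- **(P1)** Absence of prestress: $W_F(I)=0$.
- **(P2)** Frame indifference and isotropy: $W(RF)=W(FR)=W(F)$ for all $R\in SO(3)$.
- **(P3)** Non-degeneracy: $L_0=W_{FF}(I)$ satisfies $L_0\xi:\xi>0$ for every symmetric $\xi\ne0$.

### 2.2. The trivial branch and the buckling load

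A *trivial branch* is a family of equilibria $y(x;\lambda)$, $0\le\lambda\le\lambda_0$, with $y(x;0)=x$. For a space $V$ of admissible variations, the second variation along the branch is

$$
\delta^2\mathcal E(\phi;h,\lambda)=\int_{\Omega_h}W_{FF}(\nabla y(x;\lambda))\nabla\phi:\nabla\phi\,dx,\qquad\phi\in V,
$$

and the critical load is

$$
\lambda_{\rm crit}(h)=\inf\{\lambda>0:\ \delta^2\mathcal E(\phi;h,\lambda)<0\text{ for some }\phi\in V\}.
$$

As in [5, 9], a *buckling load* is any function $\lambda(h)$ such that $\lambda(h)/\lambda_{\rm crit}(h)\to1$ as $h\to0$.

## 3. Problem setting and main results

Let $\alpha(\theta)$ be a closed convex $C^2$ curve of length $p$ in the horizontal plane, parametrized by arc length. Let $e_\theta=\alpha'$, let $e_t$ be the outer unit normal, and let $k(\theta)\ge0$ be the curvature. Thus $e_t'=ke_\theta$ and $e_\theta'=-ke_t$. The shell of height $L$ and thickness $h$ is

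$$
\Omega_h=\{\alpha(\theta)+te_t(\theta)+ze_z:\ t\in I_h,\ \theta\in\mathbb R/p\mathbb Z,\ 0<z<L\},\qquad I_h=(-h/2,h/2).
$$

We always take $h$ small. Then $(t,\theta,z)$ are $C^1$ coordinates on $\Omega_h$, with Jacobian $J=1+tk\in[\frac12,\frac32]$. A comma denotes a partial derivative. For $\phi=\phi_te_t+\phi_\theta e_\theta+\phi_ze_z$, the components of $e(\phi)$ in this frame are given by

$$
\begin{aligned}
e_{tt}&=\phi_{t,t}, & 2e_{tz}&=\phi_{t,z}+\phi_{z,t},\\
Je_{\theta\theta}&=\phi_{\theta,\theta}+k\phi_t, & 2Je_{t\theta}&=J\phi_{\theta,t}+\phi_{t,\theta}-k\phi_\theta,\\
e_{zz}&=\phi_{z,z}, & 2Je_{\theta z}&=J\phi_{\theta,z}+\phi_{z,\theta}.
\end{aligned}\tag{3.1}
$$

The trivial branch of axial compression, the same as in [9], is

$$
y(x;\lambda)=F_\lambda x,\qquad F_\lambda=\operatorname{diag}\big(1+a(\lambda),\,1+a(\lambda),\,1-\lambda\big). \tag{3.2}
$$

Here $a(\lambda)$ is chosen so that the lateral faces carry no traction. By Lemma 4.1 below, the compressive stress is then $E\lambda+O(\lambda^2)$. The space $V$ is either of the two spaces considered in [9]:

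$$
\begin{aligned}
V_h&=\{\phi\in H^1(\Omega_h;\mathbb R^3):\ \phi=0\text{ at }z=0,L\},\\
V_h^\theta&=\Big\{\phi\in H^1(\Omega_h;\mathbb R^3):\ \phi_z=0\text{ at }z=0,L,\ \ \int_0^L\phi_\theta\,dz=0\text{ for a.e. }(t,\theta)\Big\}.
\end{aligned}
$$

Positive constants $C,C_i$ depend only on $\alpha$, $L$ and, where the material enters, on $W$. We write $f\sim g$ if $C_1g\le f\le C_2g$ for all small $h$.

**Theorem 3.1.** *Let $V=V_h$ or $V=V_h^\theta$, and let $\lambda(h)$ be a buckling load of the branch (3.2).*

*(i) If $\min k>0$, then $\lambda(h)\sim h$.*

*(ii) Suppose that the zero set $Z$ of $k$ is finite and nonempty, and that for some $\beta>0$ and $c>0$,*

$$
c\operatorname{dist}(\theta,Z)^\beta\le k(\theta)\le c^{-1}\operatorname{dist}(\theta,Z)^\beta\qquad\text{for all }\theta. \tag{3.3}
$$

*Then $\lambda(h)\sim h^{(2\beta+2)/(\beta+2)}$. In particular, quadratic zeros give $\lambda(h)\sim h^{3/2}$.*

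**Remark 3.2.** Part (ii) of [9, Theorem 3.1] assumes that $\alpha\in C^5$ and that $k''\ne0$ on $Z$. Taylor's formula then gives (3.3) with $\beta=2$. Since $h^{8/5}\le h^{3/2}$ for $h\le1$, Theorem 3.1 contains both parts of that theorem.

In case (i), condition (3.3) holds with $\beta=0$ and with $Z$ any single point. We can therefore treat the two cases together. Throughout, we set

$$
\delta=h^{1/(\beta+2)},\qquad\text{so that}\qquad h=\delta^{\beta+2},\qquad h\delta^\beta=h^{(2\beta+2)/(\beta+2)}.
$$

Theorem 3.1 will follow from a Korn-like inequality for the axial derivative. In all quotients, fields with $\phi_{,z}\equiv0$ are excluded.

**Theorem 3.3.** *Let (3.3) hold with $\beta\ge0$, and let $V=V_h$ or $V=V_h^\theta$. Then*

$$
\inf_{\phi\in V}\frac{\int_{\Omega_h}|e(\phi)|^2\,dx}{\int_{\Omega_h}|\phi_{,z}|^2\,dx}\sim h\delta^\beta. \tag{3.4}
$$

The auxiliary bounds of [9] on the Korn constant of the full gradient are neither used nor reproved here.

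## 4. Proof of the main results

### 4.1. The trivial branch and the second variation

**Lemma 4.1.** *There are $\lambda_0>0$ and a $C^2$ function $a$ on $[0,\lambda_0]$, with $a(0)=0$, such that*

$$
W_F(F_\lambda)=-s(\lambda)\,e_z\otimes e_z,\qquad s(\lambda)=E\lambda+O(\lambda^2),\qquad E>0.
$$

*Moreover, for every $\phi\in H^1(\Omega_h;\mathbb R^3)$ and $\psi=F_\lambda\phi$,*

$$
\delta^2\mathcal E(\phi;h,\lambda)=\int_{\Omega_h}L_\lambda e(\psi):e(\psi)\,dx-\frac{s(\lambda)}{1-\lambda}\int_{\Omega_h}|F_\lambda^{-1}\psi_{,z}|^2\,dx, \tag{4.1}
$$

*where $L_\lambda$ is a constant tensor on symmetric matrices, independent of $h$, and $L_\lambda=L_0+O(\lambda)$.*

The stress $W_F(F_\lambda)$ is constant and annihilates horizontal vectors. Hence (3.2) is an equilibrium with free lateral faces and vertical traction at the ends. The constant $E$ is Young's modulus.

*Proof.* By (P2), $W_F(RFR^T)=RW_F(F)R^T$ for all $R\in SO(3)$. The matrix $F=\operatorname{diag}(1+a,1+a,1-\lambda)$ commutes with the rotations about $e_z$ and with the half-turns about horizontal axes. So does $W_F(F)$, and therefore $W_F(F)=\operatorname{diag}(q,q,-s)$. Here $q$ and $s$ are $C^2$ functions of $(a,\lambda)$ that vanish at the origin by (P1).

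With $\Pi=\operatorname{diag}(1,1,0)$ we have $2q_{,a}(0,0)=L_0\Pi:\Pi>0$. The implicit function theorem gives a locally unique $a(\lambda)$ for which $q=0$. Now differentiate $W_F(F_\lambda)=-s(\lambda)e_z\otimes e_z$ at $\lambda=0$ and pair the result with $\dot F=\operatorname{diag}(a'(0),a'(0),-1)$. This gives $E:=s'(0)=L_0\dot F:\dot F>0$.

By frame indifference, $W(F)=\widetilde W(F^TF)$ near $I$, where $\widetilde W(B)=W(\sqrt B)$ is of class $C^3$ on symmetric matrices $B$ near $I$. The chain rule gives $W_F=2F\widetilde W_B$ and

$$
W_{FF}(F)\xi:\xi=4\widetilde W_{BB}\,(F^T\xi)^{\rm sym}:(F^T\xi)^{\rm sym}+2\widetilde W_B:\xi^T\xi. \tag{4.2}
$$

Take $F=F_\lambda$ and $\xi=\nabla\phi$. Since $F_\lambda$ is constant and symmetric, $F_\lambda^T\nabla\phi=\nabla\psi$. Also $2\widetilde W_B=-\frac{s(\lambda)}{1-\lambda}e_z\otimes e_z$ and $\xi e_z=F_\lambda^{-1}\psi_{,z}$. This proves (4.1) with $L_\lambda=4\widetilde W_{BB}(F_\lambda^2)$. Finally, (4.2) at $F=I$ shows that $4\widetilde W_{BB}(I)=L_0$ on symmetric matrices. ∎

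### 4.2. The Korn-like inequality: Ansatz-free lower bound

We use the classical Korn inequality in the following form; see [10, 13]. For every square $Q\subset\mathbb R^2$ and every $v\in H^1(Q;\mathbb R^2)$, there is a constant skew-symmetric matrix $A$ such that

$$
\|\nabla v-A\|_{L^2(Q)}\le C\|e(v)\|_{L^2(Q)}. \tag{4.3}
$$

By scaling, $C$ does not depend on $Q$.

*Proof of the lower bound in Theorem 3.3.* The only boundary condition we use is $\phi_z=0$ at $z=0,L$, which holds in both spaces.

Extend $\phi_t$ and $\phi_\theta$ evenly, and $\phi_z$ oddly, across $z=0$. The result is a $2L$-periodic $H^1$ field. Each strain in (3.1) is even or odd in $z$, so the quotient in (3.4) is unchanged. We thus work on $I_h\times\mathbb T$, where $\mathbb T=(\mathbb R/p\mathbb Z)\times(\mathbb R/2L\mathbb Z)$, and we put

$$
(f,g)=\frac1h\int_{I_h}\int_{\mathbb T}fg\,d\theta\,dz\,dt,\qquad\|f\|^2=(f,f).
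$$

Omitting the Jacobian changes the quotient by at most a factor of $3$. For functions independent of $t$, the norm $\|\cdot\|$ is that of $L^2(\mathbb T)$.

By density, we may assume that $\phi_t,\phi_\theta,\phi_z$ are smooth. Subtracting from $\phi$ its mean in $z$ subtracts from $e(\phi)$ its mean in $z$. This does not increase $\|e(\phi)\|$ and does not change $\phi_{,z}$, so we may assume that $\phi$ has zero mean in $z$. Normalize

$$
\|\phi_{,z}\|=1,\qquad\varepsilon=\|e(\phi)\|.
$$

We must show that $\varepsilon^2\ge h\delta^\beta/C$, and we may suppose that $\varepsilon\le1$. Poincaré's inequality in $z$ gives $\|\phi_t\|\le C$ and $\|\phi_\theta\|\le C\|\phi_{\theta,z}\|$. We will also use the identity

$$
(f_{,\theta},g_{,z})=(f_{,z},g_{,\theta}), \tag{4.4}
$$

which holds for periodic functions by two integrations by parts.

**Step 1. The tangential components.** By (3.1) and (4.4),

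$$
(J\phi_{\theta,z},\phi_{\theta,z})=(2Je_{\theta z}-\phi_{z,\theta},\,\phi_{\theta,z})=(2Je_{\theta z},\phi_{\theta,z})-(e_{zz},\,Je_{\theta\theta}-k\phi_t)\le C\varepsilon.
$$

Since $\phi_{z,z}=e_{zz}$, it follows that

$$
\|\phi_\theta\|^2+\|\phi_{\theta,z}\|^2+\|\phi_{z,z}\|^2\le C\varepsilon. \tag{4.5}
$$

**Step 2. Bending.** Let $D=(\partial_\theta,\partial_z)$. We construct a smooth function $w$ on $\mathbb T$ such that

$$
\|D^2w\|\le\frac{C\varepsilon}{h},\qquad\|\phi_{t,z}-w_{,z}\|^2\le C\varepsilon. \tag{4.6}
$$

Define a weighted average over the thickness by

$$
\langle f\rangle=\int_{I_h}\rho f\,dt,\qquad\rho(t)=\frac6{h^3}\Big(\frac{h^2}4-t^2\Big).
$$

The weight has integral $1$, vanishes at $t=\pm h/2$, and satisfies $|\rho|+h|\rho'|\le C/h$. Integration by parts in $t$ and the Cauchy–Schwarz inequality therefore give

$$
\|\langle f\rangle\|+h\|\langle f_{,t}\rangle\|+\|\langle tf_{,t}\rangle\|\le C\|f\|. \tag{4.7}
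$$

Set $u=\langle\phi_t\rangle$ and $d=(\langle\phi_{\theta,t}\rangle,\langle\phi_{z,t}\rangle)$. By (3.1),

$$
\begin{aligned}
\operatorname{div}d&=\big\langle(Je_{\theta\theta}+e_{zz})_{,t}\big\rangle-k\langle e_{tt}\rangle,\\
Du+d&=\Big(\langle2Je_{t\theta}\rangle+k\langle\phi_\theta\rangle-k\langle t\phi_{\theta,t}\rangle,\ \ \langle2e_{tz}\rangle\Big).
\end{aligned}
$$

Hence (4.7) and (4.5) yield

$$
\|\operatorname{div}d\|\le\frac{C\varepsilon}h,\qquad\|Du+d\|\le C(\varepsilon+\|\phi_\theta\|)\le C\sqrt\varepsilon.
$$

Let $w$ solve $\Delta w=-\operatorname{div}d$ on the flat torus $\mathbb T$. This is possible because $\operatorname{div}d$ has zero mean. By (4.4), $\|D^2w\|=\|\Delta w\|$, which gives the first bound in (4.6). Testing the equation $\Delta(u-w)=\operatorname{div}(Du+d)$ with $u-w$, we get

$$
\|u_{,z}-w_{,z}\|\le\|Du+d\|\le C\sqrt\varepsilon. \tag{4.8}
$$

It remains to compare $\phi_{t,z}$ with $u_{,z}=\langle\phi_{t,z}\rangle$. Fix $\theta$ and $z_0$, and regard $(\phi_t,\phi_z)$ as a planar field on the square $Q=I_h\times(z_0,z_0+h)$. Its strains are $e_{tt}$, $e_{tz}$ and $e_{zz}$. By (4.3), there is a constant $\omega$ with $\|\phi_{t,z}-\omega\|_{L^2(Q)}\le C\|e(\phi)\|_{L^2(Q)}$. The operator $\langle\cdot\rangle$ fixes constants and is bounded on $L^2(Q)$ uniformly in $h$. Thus

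$$
\|\phi_{t,z}-\langle\phi_{t,z}\rangle\|_{L^2(Q)}\le C\|e(\phi)\|_{L^2(Q)}.
$$

Squaring and integrating over $(\theta,z_0)\in\mathbb T$ gives $\|\phi_{t,z}-u_{,z}\|\le C\varepsilon$. Together with (4.8), this proves (4.6).

**Step 3. Stretching.** Integrate by parts in $z$, substitute $k\phi_t=Je_{\theta\theta}-\phi_{\theta,\theta}$, and apply (4.4) twice:

$$
\begin{aligned}
(k\phi_{t,z},w_{,z})&=(\phi_{\theta,\theta},w_{,zz})-(Je_{\theta\theta},w_{,zz})\\
&=(\phi_{\theta,z}+\phi_{z,\theta},\,w_{,\theta z})-(e_{zz},w_{,\theta\theta})-(Je_{\theta\theta},w_{,zz}).
\end{aligned}
$$

The function $\phi_{\theta,z}+\phi_{z,\theta}=2Je_{\theta z}-tk\phi_{\theta,z}$ has norm at most $C(\varepsilon+h)$. By (4.6), the right-hand side is therefore at most $C(\varepsilon+h)\varepsilon/h$. Since $k\ge0$, we have pointwise

$$
kw_{,z}^2\le2k\phi_{t,z}w_{,z}+k(\phi_{t,z}-w_{,z})^2.
$$

Using both bounds in (4.6) once more, we obtain

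$$
(kw_{,z},w_{,z})+h\|w_{,z\theta}\|^2\le C\Big(\frac{\varepsilon^2}h+\varepsilon\Big). \tag{4.9}
$$

**Step 4. The zeros of the curvature.** We claim that every smooth $p$-periodic function $f$ satisfies

$$
\delta^\beta\int_0^pf^2\,d\theta\le C\int_0^p\big(kf^2+h(f')^2\big)\,d\theta. \tag{4.10}
$$

Let $N=\{\theta:\operatorname{dist}(\theta,Z)<\delta\}$. For small $h$, the shift $\theta\mapsto\theta+2\delta$ maps $N$ into its complement $N^c$. Integrating the inequality

$$
f(\theta)^2\le2f(\theta+2\delta)^2+4\delta\int_\theta^{\theta+2\delta}(f')^2
$$

over $N$, we find that $\int_0^pf^2\le3\int_{N^c}f^2+8\delta^2\int_0^p(f')^2$. Since $k\ge c\delta^\beta$ on $N^c$ and $\delta^{\beta+2}=h$, the claim follows.

By (4.5) and (4.6), $1=\|\phi_{,z}\|^2\le2\|w_{,z}\|^2+C\varepsilon$. Multiply this by $\delta^\beta\le1$, apply (4.10) to $f=w_{,z}(\cdot,z)$ for each $z$, and use (4.9). Since $\varepsilon\le\varepsilon^2/h+h$, the result is

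$$
\delta^\beta\le C\Big(\frac{\varepsilon^2}h+h\Big).
$$

For small $h$, the term $Ch=C\delta^2\delta^\beta$ is absorbed by the left-hand side. Hence $\varepsilon^2\ge h\delta^\beta/C$. ∎

### 4.3. The Ansatz

*Proof of the upper bound in Theorem 3.3.* We use the localized Kirchhoff field of [9, Section 4.3]. Fix $\theta_0\in Z$ and a nonzero function $g\in C_c^\infty((-1,1)^2)$ that is odd in its second variable. Set

$$
w(\theta,z)=g\Big(\frac{\theta-\theta_0}\delta,\frac{z-L/2}\delta\Big),\qquad\phi_t=w,\qquad\phi_\theta=-tw_{,\theta},\qquad\phi_z=-tw_{,z}.
$$

For small $h$ this is a $C^1$ field that vanishes near both ends. The oddness of $g$ gives $\int_0^L\phi_\theta\,dz=0$, so $\phi\in V_h\cap V_h^\theta$. By (3.1), $e_{tt}=e_{t\theta}=e_{tz}=0$ and

$$
Je_{\theta\theta}=kw-tw_{,\theta\theta},\qquad2Je_{\theta z}=-(1+J)\,tw_{,\theta z},\qquad e_{zz}=-tw_{,zz}.
$$

The support of $\phi$ has volume at most $Ch\delta^2$. On it, (3.3) gives $|e(\phi)|\le C(\delta^\beta+h/\delta^2)=2C\delta^\beta$. On the other hand, $\int_{\Omega_h}|\phi_{,z}|^2\,dx\ge\int_{\Omega_h}w_{,z}^2\,dx\ge h/C$. The quotient in (3.4) is therefore at most $C\delta^{2\beta+2}=Ch\delta^\beta$. ∎

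### 4.4. The buckling load

*Proof of Theorem 3.1.* Define

$$
S(\psi)=\int_{\Omega_h}L_0e(\psi):e(\psi)\,dx,\qquad T(\psi)=E\int_{\Omega_h}|\psi_{,z}|^2\,dx,\qquad\lambda_{\rm cl}(h)=\inf_{\psi\in V}\frac{S(\psi)}{T(\psi)}.
$$

By (P3) and Theorem 3.3, $\lambda_{\rm cl}(h)\sim h\delta^\beta$. In particular, $\lambda_{\rm cl}(h)$ is positive and tends to $0$. It remains to show that $\lambda_{\rm crit}(h)/\lambda_{\rm cl}(h)\to1$.

The map $\phi\mapsto\psi=F_\lambda\phi$ multiplies $\phi_t$ and $\phi_\theta$ by $1+a(\lambda)$, and $\phi_z$ by $1-\lambda$. It is therefore a bijection of $V$. By (4.1) and (P3), there is a constant $M$, independent of $h$, such that for all small $\lambda$ and all $\phi\in V$,

$$
(1-M\lambda)S(\psi)-(1+M\lambda)\lambda T(\psi)\le\delta^2\mathcal E(\phi;h,\lambda)\le(1+M\lambda)S(\psi)-(1-M\lambda)\lambda T(\psi).
$$

Fix $\eta\in(0,1)$ and let $h$ be small enough. If $\lambda\le(1-\eta)\lambda_{\rm cl}(h)$, the left-hand side is nonnegative for every $\psi\in V$. If $\lambda=(1+\eta)\lambda_{\rm cl}(h)$, the right-hand side is negative when $\psi$ nearly minimizes $S/T$. Hence

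$$
(1-\eta)\lambda_{\rm cl}(h)\le\lambda_{\rm crit}(h)\le(1+\eta)\lambda_{\rm cl}(h).
$$

As $\eta$ is arbitrary, $\lambda_{\rm crit}(h)/\lambda_{\rm cl}(h)\to1$. Every buckling load thus satisfies $\lambda(h)\sim h\delta^\beta=h^{(2\beta+2)/(\beta+2)}$. This is part (i) when $\beta=0$ and part (ii) when $\beta>0$. ∎

## References

1. F. Brezzi and M. Fortin, Numerical approximation of Mindlin–Reissner plates, *Math. Comp.* 47 (1986), 151–158.
2. L. H. Donnell, *Stability of thin-walled tubes under torsion*, NACA Report 479, 1933.
3. G. Friesecke, R. D. James and S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002), 1461–1506.
4. Y. Grabovsky and D. Harutyunyan, Rigorous derivation of the formula for the buckling load in axially compressed circular cylindrical shells, *J. Elasticity* 120 (2015); arXiv:1405.0714.
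5. Y. Grabovsky and D. Harutyunyan, Scaling instability of the buckling load in axially compressed circular cylindrical shells, *J. Nonlinear Sci.* 26 (2016), 83–119; arXiv:1403.0287.
6. Y. Grabovsky and D. Harutyunyan, Korn inequalities for shells with zero Gaussian curvature, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 35 (2018); arXiv:1602.03601.
7. Y. Grabovsky and L. Truskinovsky, The flip side of buckling, *Contin. Mech. Thermodyn.* 19 (2007), 211–243.
8. D. Harutyunyan, On the Korn interpolation and second inequalities in thin domains, *SIAM J. Math. Anal.* 50 (2018); arXiv:1709.04572.
9. D. Harutyunyan and A. M. Rodrigues, The buckling load of cylindrical shells under axial compression depends on the cross-section curvature, arXiv:2202.13299 (2022).
10. C. O. Horgan, Korn's inequalities and their applications in continuum mechanics, *SIAM Rev.* 37 (1995), 491–511.
11. J. W. Hutchinson, Buckling and initial postbuckling behavior of oval cylindrical shells under axial compression, *J. Appl. Mech.* 35 (1968), 66–72.
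12. R. V. Kohn and M. Vogelius, A new model for thin plates with rapidly varying thickness. II: A convergence proof, *Quart. Appl. Math.* 43 (1985), 1–22.
13. V. A. Kondratiev and O. A. Oleinik, Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities, *Russian Math. Surveys* 43:5 (1988), 65–119.
14. E. Reissner, The effect of transverse shear deformation on the bending of elastic plates, *J. Appl. Mech.* 12 (1945), A69–A77.
15. P. E. Tovstik and A. L. Smirnov, *Asymptotic Methods in the Buckling Theory of Elastic Shells*, World Scientific, 2001.
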